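\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dist}{dist}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathbb{L}^\Omega}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1 (#2).}\ }

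\title{Liftings of BV maps into closed Riemannian manifolds via arbitrary coverings and minimal cuts, with applications to soap films and planar networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canevari, Dipasquale and Stroffolini found the least jump length of a lifting via a double covering, for Sobolev maps with finitely many singularities in a smooth, simply connected planar domain. We remove all of these restrictions. For any covering, any open set in $\R^n$ and any BV map, the sharp bound is the least measure of a set that cuts almost every polygonal graph on which the map does not lift. We characterise the coverings for which the bound is always attained. For point singularities in a finitely connected planar domain it is attained for every covering, by a finite network of segments. We also obtain least-perimeter fundamental domains in every covering of a link complement.
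\end{abstract}

Let $\NN$ be a closed, connected Riemannian manifold and $\Pi\colon\EE\to\NN$ a covering with finitely or countably many sheets. Given an open set $\Omega\subseteq\R^n$, $n\geq 2$, a \emph{lifting} of $u\colon\Omega\to\NN$ is any measurable map $v\colon\Omega\to\EE$ such that $\Pi\circ v=u$ a.e. On a ball, maps of class $W^{1,p}$ have liftings of the same class if $p\geq2$, whereas for $p<2$ topological singularities may prevent this \cite{BBM,BC}. The obstruction disappears if $v$ is allowed to jump \cite{GMS,DI,IL,CO}. The question is then how large the jump set has to be.

Canevari, Dipasquale and Stroffolini \cite[Theorem~1]{CDS}, extending a result of \cite{CMSW}, answered this question under three assumptions: $\Pi$ has two sheets; $\Omega$ is a bounded, simply connected planar domain of class $C^2$; and $u\in W^{1,1}$ is locally $W^{1,2}$ outside a finite set. They proved that the optimal jump sets are the shortest systems of segments that join the non-orientable singularities to each other or to $\partial\Omega$. Other results concern the circle. For the covering $z\mapsto z^m$, with vortices of degree one in a convex domain and a boundary condition, Goldman, Merlet and Millot \cite{GMM} reduced the problem to a variant of Steiner's. For the covering $\R\to\Sph^1$ and $u\in\SBV^p$ with $p>1$, Bellettini, Marziani and Scala \cite{BMS} proved that a lifting with least jump exists, in any dimension, and related it to Steiner's problem.

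Here we treat all coverings, dimensions, open sets and BV maps. The singularities may then be dense, and the monodromy need not commute, so neither a list of points nor a homology class can describe the obstruction. We use instead the restrictions of $u$ to segments.

For a measurable map $w$ into a manifold, we denote by $\widetilde w(x)$ its approximate limit at $x$, and by $S_w$ the Borel set of points of $\Omega$ where this limit does not exist. If $w$ is bounded and BV, then $S_w$ is the jump set $\mathrm{J}_w$, up to an $\HH^{n-1}$-null set; we write ``mod $\HH^{n-1}$'' for relations that hold in this sense. We embed $\NN$ in a Euclidean space. When $\Omega$ is unbounded, the notation $u\in\BV(\Omega,\NN)$ or $W^{1,p}(\Omega,\NN)$ requires global summability of the derivative only. We say that a Borel set $K\subseteq\Omega$ is a \emph{cut} for $u\in\BV(\Omega,\NN)$ if
\begin{enumerate}[(C1)]
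\item $S_u\subseteq K$ mod $\HH^{n-1}$;
\item for every $k$ and a.e.\ $(x_1,\ldots,x_k)\in\Omega^k$, there are points $z_i\in\Pi^{-1}(\tu(x_i))$ with the following property: whenever the segment $[x_i,x_j]$ lies in $\Omega\setminus K$, the path $\tu|_{[x_i,x_j]}$ lifts to a continuous path from $z_i$ to $z_j$.
\end{enumerate}
Condition (C1) is void for Sobolev maps. Suppose that $\Pi$ is \emph{normal}, i.e.\ that deck transformations act transitively on the fibres, as they do for double coverings. Then (C2) just says that \emph{$K$ meets almost every closed polygon in $\Omega$ on which $u$ has no continuous lifting}. We set
\begin{equation}\label{L}
\LL(u):=\inf\left\{\HH^{n-1}(K)\colon K\text{ is a cut for }u\right\}
\end{equation}
and call \emph{minimal} a cut that achieves the infimum.

The existence of optimal liftings depends on the following property of the action of $\pi_1(\NN)$ on a fibre of $\Pi$.
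\begin{enumerate}
\item[(F)] A subgroup of $\pi_1(\NN)$ has a fixed point in the fibre whenever each of its finitely generated subgroups has one.
\end{enumerate}
Finite coverings satisfy (F), because a decreasing sequence of non-empty finite sets has non-empty intersection. So do normal coverings, because an element that fixes one point of the fibre fixes all of them. For an example where (F) fails, map the fundamental group of a surface of genus two onto the group of permutations of $\Z$ generated by $k\mapsto k+1$ and the transposition $(0\ 1)$, and consider the elements that move only finitely many integers.

\begin{theorem}\label{th:main}
Let $\Pi\colon\EE\to\NN$ be any covering and $\Omega\subseteq\R^n$ any non-empty open set.
\begin{enumerate}[(i)]
\item Let $u\in\BV(\Omega,\NN)$ satisfy $\HH^{n-1}(S_u)<+\infty$, as every $u\in W^{1,1}(\Omega,\NN)$ does. Then $\LL(u)$ is finite, minimal cuts exist, and
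\begin{equation}\label{main}
\inf\left\{\HH^{n-1}(S_v)\colon v\text{ is a lifting of }u\right\}=\LL(u).
\end{equation}
A lifting $v$ satisfies $\HH^{n-1}(S_v)=\LL(u)$ if and only if $S_v$ is a minimal cut.
\item If \textup{(F)} holds, then every minimal cut for such a map $u$ is equal to $S_v$ mod $\HH^{n-1}$, for some lifting $v$. In particular, the infimum in \eqref{main} is attained.
\item If \textup{(F)} fails, then there is a map $u\in\bigcap_{1\leq p<2}W^{1,p}(\Omega,\NN)$ for which it is not attained.
\end{enumerate}
\end{theorem}

If $\HH^{n-1}(S_u)=+\infty$, both sides of \eqref{main} are trivially infinite. Working with measurable liftings makes no difference: when $u\in W^{1,1}$, those with $\HH^{n-1}(S_v)<+\infty$ belong to $\SBV$ if the covering is finite, and to $\mathrm{GSBV}$ in general (Lemma~\ref{lem:lifting}).

Minimal cuts take a classical form when the singular set is closed and small. Assume that
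\begin{equation}\label{H}
\begin{gathered}
\Sigma\subseteq\Omega\text{ is relatively closed},\qquad \HH^{n-1}(\Sigma)=0,\qquad D:=\Omega\setminus\Sigma,\\
u\in W^{1,1}(\Omega,\NN)\cap W^{1,2}_\loc(D,\NN).
\end{gathered}
\end{equation}
The germs of the local Sobolev liftings of $u$ then form a covering $\tD\to D$, which is the pull-back of $\Pi$ if $u$ is continuous in $D$ (see Section~\ref{sect:branches}). We call a relatively closed set $K\subseteq D$ \emph{spanning} if every continuous map from a finite graph into $D\setminus K$ lifts to $\tD$. For a normal covering, this means that $K$ meets every loop with non-trivial monodromy, a condition of the type studied in \cite{HP,DGM}.

\begin{theorem}\label{th:closed}
Let $\Pi$ be any covering and assume \eqref{H}.
\begin{enumerate}[(i)]
\item Up to $\HH^{n-1}$-null sets, the minimal cuts are exactly the spanning sets of least measure.
\item Suppose that $n=3$ and that, for some compact set $D_0\subseteq D$, each component of $D\setminus D_0$ has a finitely generated Abelian fundamental group. Then every minimal cut is equal to $S_v$ mod $\HH^2$ for some lifting $v$, whether or not \textup{(F)} holds.
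\end{enumerate}
\end{theorem}

Statement (ii) applies when $\Omega$ is a ball or $\R^3$ and $\Sigma$ is a smooth link. It therefore bears on Brakke's approach to soap films via covering spaces \cite{Brakke}. In that setting existence was known for finite coverings \cite{Brakke,ABP}. Tissot \cite{Tissot}, building on \cite{CN}, recently proved it for infinite normal coverings, related the minimisers to spanning sets, and asked about the non-normal case. Theorem~\ref{th:closed} gives existence for all coverings (Remark~\ref{rk:Brakke}).

In the plane, the problem becomes finite-dimensional. Let $\Sigma$ be finite, and let $\Omega\subseteq\R^2$ be a bounded, connected open set whose complement has finitely many components; no regularity of $\partial\Omega$ is needed. The components $T_1,\ldots,T_N$ of $\R^2\setminus D$ will be called \emph{terminals}. They are the singular points, the holes of $\Omega$ and its exterior. A \emph{network} is a union of finitely many disjoint open segments in $D$ (the \emph{edges}) and of those of their endpoints that lie in $D$ (the \emph{junctions}). If each terminal is collapsed to a point, the plane becomes a sphere, and a network together with all the terminals becomes a finite graph. The network is a \emph{forest} if this graph has no cycles. The monodromy \emph{around} one of its trees, or around a terminal, is that of $\tD$ along the boundary of a thin disc-like neighbourhood of it in the sphere.

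\begin{theorem}\label{th:plane}
Let $\Pi$ be any covering, let $\Omega$ and $\Sigma$ be as above with $N\geq 2$, and assume \eqref{H}.
\begin{enumerate}[(i)]
\item Every minimal cut coincides mod $\HH^1$ with $S_v$, for some lifting $v$, and with a spanning network that has at most $3N-3$ edges. At each junction exactly three edges meet, at angles of $120^\circ$.
\item If $\Pi$ is normal, this network is a forest with at most $2N-3$ edges, and $\LL(u)$ is the least length of a forest that has trivial monodromy around each of its trees.
\item If $\Pi$ is a double covering, there are no junctions, and
\begin{equation}\label{matching}
\LL(u)=\min_{\mathscr P}\sum_{\{T,T'\}\in\mathscr P}d(T,T').
\end{equation}
Here $\mathscr P$ runs over the partitions into pairs of the terminals with non-trivial monodromy, and $d(T,T')$ is the minimum of $\sum_l\dist(T_{i_{l-1}},T_{i_l})$ over all chains of terminals from $T$ to $T'$.
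\end{enumerate}
\end{theorem}

Theorem~1 of \cite{CDS} is the simply connected case of (iii); see Remark~\ref{rk:CDS}. If the deck group is Abelian, the condition in (ii) says that the charges of the terminals in each tree add up to zero, as in \cite{GMM}. Normality cannot be dropped from (ii) (Remark~\ref{rk:cycle}). We do not know whether the infimum in \eqref{main} is attained for all coverings whenever $\Omega$ and $\Sigma$ are smooth, in any dimension. We do not revisit the application to ferronematics in \cite{CDS}.

The main point in Theorem~\ref{th:main} is to build a lifting out of a cut, which is merely a Borel set. The argument of \cite{CDS} rests on the decomposition of planar boundaries into Jordan curves and on counting modulo two, and neither is available here. We sample a random sequence of points instead, and join two of them when the segment between them avoids the cut. This turns the lifting problem into a countable system of equations in the fibre.

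Section~\ref{sect:general} contains the proof of Theorem~\ref{th:main}. After some preliminaries (Subsections~\ref{sect:prelim} and~\ref{sect:segments}), we express the notion of cut in terms of partitions, in Proposition~\ref{prop:cut}. We prove this proposition in Subsection~\ref{sect:proofprop} and deduce the theorem in Subsection~\ref{sect:proofmain}. Theorems~\ref{th:closed} and~\ref{th:plane} are proved in Section~\ref{sect:closed}.

\numberwithin{equation}{section}

\section{Liftings and minimal cuts}\label{sect:general}

From now on we write $\HH:=\HH^{n-1}$, and $u$ is a map as in Theorem~\ref{th:main}(i). Partitions are understood up to Lebesgue-null sets. ``Almost every segment'' means $[x,y]$ for a.e.\ pair $(x,y)$. The sets of pairs that we consider are obtained from projections of Borel sets by countably many set operations, so they are Lebesgue measurable.

\subsection{Coverings of Riemannian manifolds and BV maps}\label{sect:prelim}

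\paragraph{Sets of finite perimeter.}
For a measurable set $E\subseteq\Omega$, let $P(E,\Omega)$ be its perimeter in $\Omega$, and let $\partial^*E$ be the set of points \emph{of $\Omega$} at which $E$ has neither density $0$ nor density $1$. A \emph{Caccioppoli partition} is a finite or countable partition $\{E_i\}$ of $\Omega$ such that $\sum_iP(E_i,\Omega)<+\infty$. For $i\neq j$, we denote by $I_{ij}$ the set of points of $\Omega$ at which both $E_i$ and $E_j$ have density $1/2$. Different pairs $\{i,j\}$ give disjoint sets. We use four standard facts.
\begin{enumerate}[(P1)]
\item If $Z$ is Borel and $\HH(Z)<+\infty$, then $\HH(Z\cap B_r(x))=o(r^{n-1})$ as $r\to0$, for $\HH$-a.e.\ $x\notin Z$ \cite[Section~2.9]{AFP}.
\item We have $P(E,\Omega)=\HH(\partial^*E)$. If this is finite, then $|D\mathbf 1_E|=\HH\res\partial^*E$, and $E$ has density $1/2$ at $\HH$-a.e.\ point of $\partial^*E$ (\cite[4.5.11]{Federer}, \cite[Theorems~3.59 and~3.61]{AFP}).
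\item For a Caccioppoli partition, $\HH$-a.e.\ point of $\Omega$ is a point of density $1$ of some $E_i$ or belongs to some $I_{ij}$ \cite[Theorem~4.17]{AFP}.
\item If $w\in\BV_\loc(\Omega)$ is bounded, then $\widetilde w$ is continuous on almost every segment contained in $\Omega\setminus S_w$ (\cite[Theorem~3.108]{AFP} and Fubini's theorem). In particular, the density of a set $E$ of finite perimeter is constant on almost every segment in $\Omega\setminus\partial^*E$.
\end{enumerate}
At any point, at most two disjoint sets can have density $1/2$. Hence (P2) gives, for every countable measurable partition,
\begin{equation}\label{sumper}
\partial^*E_i\subseteq Z\ \text{ mod }\HH\ \text{ for all }i\quad\Longrightarrow\quad\sum_iP(E_i,\Omega)\leq2\HH(Z).
\end{equation}

\paragraph{Sheets.}
We localise in the target by means of the coarea formula, a familiar device in the construction of BV liftings (cf.\ \cite{DI,CCGM}). Fix $\delta>0$ so small that geodesic balls of radius $4\delta$ in $\NN$ are strongly convex. Choose finitely many points $y_\alpha$ whose $\delta$-balls cover $\NN$, and let $V_\alpha$ be the open ball of centre $y_\alpha$ and radius $4\delta$. There are $s_\alpha\in(\delta,2\delta)$ and $t_\alpha\in(2\delta,3\delta)$ such that the sets
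\[
\{\dist_\NN(u,y_\alpha)<s_\alpha\},\qquad A'_\alpha:=\{\dist_\NN(u,y_\alpha)<t_\alpha\}
\]
have finite perimeter in $\Omega$. Removing from each set of the first family the preceding ones, we obtain a finite Caccioppoli partition $\{A_\alpha\}$ with $A_\alpha\subseteq A_\alpha'$. Since $s_\alpha<t_\alpha<4\delta$, for every $x\in\Omega\setminus S_u$ we have
\begin{equation}\label{nested}
A_\alpha\text{ has positive upper density at }x\ \Longrightarrow\ A'_\alpha\text{ has density $1$ at }x\ \Longrightarrow\ \tu(x)\in V_\alpha.
\end{equation}

A \emph{sheet} over $V_\alpha$ is a continuous map $\sigma\colon V_\alpha\to\EE$ such that $\Pi\circ\sigma=\mathrm{id}$. The images of the sheets over $V_\alpha$ are open and partition $\Pi^{-1}(V_\alpha)$. Given sheets $\sigma$ over $V_\alpha$ and $\tau$ over $V_\beta$, we write $\sigma\sim\tau$ if they agree at some point. They then agree on all of $V_\alpha\cap V_\beta$, because this set is connected.

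\subsection{Properties of generic segments}\label{sect:segments}

\begin{lemma}\label{lem:segments}
Let $Z$ be a Borel set and $B$ a ball of radius $r$. The pairs $(x,y)\in B\times B$ such that $[x,y]$ meets $Z$ form a set of measure at most $C_nr^{n+1}\HH(Z\cap B)$.
\end{lemma}
\begin{proof}
Fix $\xi=y-x\neq0$. The point $x$ must lie on a line parallel to $\xi$ that meets $Z\cap B$. As orthogonal projections do not increase $\HH$, these lines cover a subset of $B$ of measure at most $2r\HH(Z\cap B)$. Now integrate over $|\xi|<2r$.
\end{proof}

In particular, almost every segment misses a given $\HH$-null set, and a cut remains a cut if it is modified on such a set.

Let $\mathbb P$ be the normalised restriction to $\Omega$ of the Gaussian measure, and let $(x_k)_{k\geq1}$ be a sequence of independent random points with law $\mathbb P$. A \emph{sampled path} is a polygonal path whose vertices are terms of this sequence. The next lemma is a variant of the essential partitions of Maggi, Novack and Restrepo \cite{MNR}, which extend the decomposition theorem of \cite{ACMM}. Testing connectedness on a random sample is an idea from the theory of graph limits \cite{Janson}.

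\begin{lemma}\label{lem:visibility}
Let $Z\subseteq\Omega$ be a Borel set with $\HH(Z)<+\infty$. There is a Caccioppoli partition $\{E_i\}$ such that, almost surely, any two terms of $(x_k)$ that lie in the same $E_i$ are joined by a sampled path in $\Omega\setminus Z$.
\end{lemma}
\begin{proof}
For a ball $B\subseteq\Omega$ of radius $r$, let
\[
B^\sharp:=\Big\{x\in B\colon\big|\{y\in B\colon[x,y]\cap Z=\emptyset\}\big|>|B|/2\Big\}.
\]
By Lemma~\ref{lem:segments} and Chebyshev's inequality,
\begin{equation}\label{sharp}
|B\setminus B^\sharp|\leq C_n\,r\,\HH(Z\cap B).
\end{equation}
Consider the balls $B\subseteq\Omega$ with rational centre and radius such that $|B^\sharp|>0$, and the equivalence relation on them generated by $|B^\sharp\cap (B')^\sharp|>0$. For each equivalence class, let $E_i$ be the union of the corresponding sets $B^\sharp$. The sets $E_i$ are pairwise disjoint up to null sets.

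Let $x\in\Omega$ satisfy $\HH(Z\cap B_r(x))=o(r^{n-1})$. For large $l$, choose rational balls $B^l$ with $B_{2^{-l}}(x)\subseteq B^l\subseteq B_{2^{1-l}}(x)$. These balls are nested, and \eqref{sharp} gives $|B^l\setminus(B^l)^\sharp|=o(2^{-nl})$. Hence they are all equivalent from some index on, and $x$ is a point of density $1$ of the corresponding $E_i$. By (P1), this applies to $\HH$-a.e.\ $x\in\Omega\setminus Z$. Therefore the sets $E_i$ cover almost all of $\Omega$, and $\partial^*E_i\subseteq Z$ mod $\HH$. By \eqref{sumper}, they form a Caccioppoli partition.

If $x,x'\in B^\sharp$, the points $y\in B$ such that both $[x,y]$ and $[x',y]$ miss $Z$ form a set of positive measure. By independence, almost surely any two terms in the same $B^\sharp$ are joined in $\Omega\setminus Z$ through a third term. Moreover, almost surely each of the countably many sets $B^\sharp\cap(B')^\sharp$ of positive measure contains a term. The lemma follows from the definition of the equivalence relation.
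\end{proof}

\subsection{Liftings and partitions of finite perimeter}

An \emph{admissible partition} is a Caccioppoli partition $\{E_i\}$ together with indices $\alpha(i)$ such that $E_i\subseteq A_{\alpha(i)}$. A \emph{labelling} of it is a choice of a sheet $\sigma_i$ over $V_{\alpha(i)}$ for each $i$. It defines a lifting by
\begin{equation}\label{labelled}
v:=\sigma_i\circ u\qquad\text{on }E_i.
\end{equation}
Let $R$ be a set of pairs $\{i,j\}$ with $i\neq j$. A labelling \emph{solves} $R$ if $\sigma_i\sim\sigma_j$ for all $\{i,j\}\in R$. We call $R$ \emph{finitely solvable} if each of its finite subsets is solved by some labelling. Finally, we set
\[
K_R:=S_u\cup\bigcup_{\{i,j\}\notin R}I_{ij}.
\]

\begin{lemma}\label{lem:label}
If a labelling solves $R$, then the lifting \eqref{labelled} satisfies $S_v\subseteq K_R$ mod $\HH$.
\end{lemma}
\begin{proof}
By (P3), $\HH$-a.e.\ $x\in\Omega\setminus K_R$ is a point of density $1$ of some $E_i$, or lies in $I_{ij}$ for some $\{i,j\}\in R$. In the first case $\tu(x)\in V_{\alpha(i)}$, by \eqref{nested}. In the second case $\tu(x)$ belongs to $V_{\alpha(i)}\cap V_{\alpha(j)}$, where $\sigma_i=\sigma_j$. In both cases $v$ has the approximate limit $\sigma_i(\tu(x))$.
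\end{proof}

\begin{lemma}\label{lem:lifting}
Let $v$ be a lifting of $u$ with $\HH(S_v)<+\infty$.
\begin{enumerate}[(i)]
\item If $\sigma$ is a sheet over $V_\alpha$ and $A$ is either $A_\alpha$ or $A'_\alpha$, then
\begin{equation}\label{bdry}
\partial^*\{x\in A\colon v(x)=\sigma(u(x))\}\subseteq S_v\cup\partial^*A.
\end{equation}
Consequently, $v$ has the form \eqref{labelled} for an admissible partition such that
\begin{equation}\label{perbound}
\sum_iP(E_i,\Omega)\leq2\HH(S_v)+2\sum_\alpha P(A_\alpha,\Omega).
\end{equation}
\item For every $\phi\in C^1_c(\EE)$, the function $\phi\circ v$ is in $\BV$, and it is in $\SBV$ if $u$ is.
\item The map $\tv$ is continuous on almost every segment in $\Omega\setminus S_v$, and $S_v$ is a cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $S_u\subseteq S_v$, and that $\Pi\circ\tv=\tu$ outside $S_v$.

(i) Let $G:=\{x\in A\colon v=\sigma\circ u\}$ and $x\in\Omega\setminus(S_v\cup\partial^*A)$. If $A$ has density $0$ at $x$, so does $G$. Otherwise $A$ has density $1$ and, by \eqref{nested}, $\tv(x)$ lies in the open set $\tau(V_\alpha)$ for exactly one sheet $\tau$ over $V_\alpha$. Then $G$ has density $1$ at $x$ if $\tau=\sigma$, and density $0$ if not. This proves \eqref{bdry}. For $A=A_\alpha$, as $\alpha$ and $\sigma$ vary, the sets $G$ partition $\Omega$, and \eqref{perbound} follows from \eqref{sumper}.

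(ii) The support of $\phi$ meets the image of the closed ball of centre $y_\alpha$ and radius $2\delta$ under only finitely many sheets. Thus $\phi\circ v$ is a finite sum of terms $\mathbf 1_{E_i}\,g_i(u)$, where $g_i$ is a Lipschitz function that agrees with $\phi\circ\sigma_i$ on that ball. The claim follows from the chain rule \cite[Theorem~3.96]{AFP}.

(iii) Apply (P4) to $\phi\circ v$, for a countable family of functions $\phi\in C^1_c(\EE)$ that generates the topology of $\EE$. This gives the continuity of $\tv$, and then (C2) holds with $z_i:=\tv(x_i)$.
\end{proof}

Lemma~\ref{lem:lifting} already gives the lower bound $\HH(S_v)\geq\LL(u)$. Its sharpness will come from the following converse.

\begin{prop}\label{prop:cut}
For a Borel set $K\subseteq\Omega$ with $\HH(K)<+\infty$, the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is a cut;
\item there are an admissible partition and a finitely solvable set $R$ such that $K_R\subseteq K$ mod $\HH$;
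\item for every $\eps>0$ there is a lifting $v$ such that $\HH(S_v\setminus K)\leq\eps$.
\end{enumerate}
If \textup{(F)} holds, then one can take $\eps=0$ in \textup{(c)}.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:cut}}\label{sect:proofprop}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
After adding an $\HH$-null set to $K$, we may assume that $S_u\subseteq K$.

\step{1}{the partition}
Let $\{E_i\}$ be given by Lemma~\ref{lem:visibility} for $Z:=K\cup\bigcup_\alpha\partial^*A_\alpha$. Almost surely, each $x_k$ is a point of density $1$ of the set $A_\alpha$ that contains it and, by (P4), the density of each $A_\alpha$ is constant along every sampled path in $\Omega\setminus Z$. Hence all the terms in a given $E_i$ lie in the same $A_\alpha$. On the other hand, every set $E_i\cap A_\alpha$ of positive measure almost surely contains a term. It follows that each $E_i$ is contained in a single set $A_{\alpha(i)}$, so the partition is admissible. Taking \eqref{nested} into account, we also see that, almost surely,
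\begin{equation}\label{inside}
\begin{gathered}
\text{any two terms in $E_i$ are joined by a sampled path in $\Omega\setminus K$}\\
\text{along which $\tu$ takes its values in $V_{\alpha(i)}$.}
\end{gathered}
\end{equation}
Let $R$ be the set of pairs $\{i,j\}$ such that $\HH(I_{ij}\setminus K)>0$. Then $K_R\subseteq K$ mod $\HH$, and it remains to show that $R$ is finitely solvable.

\step{2}{crossing an interface}
Let $\{i,j\}\in R$ and $Z':=K\cup\partial^*A'_{\alpha(i)}$. By \eqref{nested}, the set $I_{ij}\setminus K$ is disjoint from $Z'$. By (P1), it contains a point $x_0$ at which $\HH(Z'\cap B_r(x_0))=o(r^{n-1})$. Both $E_i$ and $E_j$ have density $1/2$ at $x_0$. Lemma~\ref{lem:segments}, applied in a small ball about $x_0$, therefore shows that $[x,y]\subseteq\Omega\setminus Z'$ for a set of pairs $(x,y)\in E_i\times E_j$ of positive measure. For almost all of these pairs, $A'_{\alpha(i)}$ has density $1$ at $x$ and hence, by (P4), along the whole segment. Using \eqref{nested} again, we conclude that almost surely, for each $\{i,j\}\in R$,
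\begin{equation}\label{bridge}
\text{there are }x_l\in E_i,\ x_{l'}\in E_j\ \text{ with }\ [x_l,x_{l'}]\subseteq\Omega\setminus K,\quad\tu([x_l,x_{l'}])\subseteq V_{\alpha(i)}.
\end{equation}

\step{3}{solving finitely many equations}
Fix a sequence $(x_k)$ that satisfies \eqref{inside} and \eqref{bridge}, and such that the property in (C2) holds for $(x_1,\ldots,x_k)$ for every $k$. Almost every sequence will do. Let $R_0\subseteq R$ be finite. For each pair in $R_0$ choose a segment as in \eqref{bridge}. For each $i$, join the endpoints of these segments that lie in $E_i$ by paths as in \eqref{inside}. Take $k$ so large that all the vertices used are among $x_1,\ldots,x_k$, and let $z_1,\ldots,z_k$ be given by (C2).

A continuous lifting of a path in $V_\alpha$ stays in the image of a single sheet. So, by \eqref{inside}, there is a sheet $\sigma_i$ over $V_{\alpha(i)}$ such that $z_l=\sigma_i(\tu(x_l))$ for all the chosen endpoints $x_l\in E_i$. For the same reason, along the segment \eqref{bridge} we find
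\[
\sigma_i(\tu(x_{l'}))=z_{l'}=\sigma_j(\tu(x_{l'})).
\]
Thus $\sigma_i\sim\sigma_j$ for all $\{i,j\}\in R_0$.
\end{proof}

\begin{proof}[Proof of the remaining statements]
Assume (b). Since $\sum_{\{i,j\}}\HH(I_{ij})<+\infty$, there is a finite set $R_0\subseteq R$ with $\HH(K_{R_0}\setminus K_R)\leq\eps$. Lemma~\ref{lem:label}, applied to a labelling that solves $R_0$, gives (c).

Assume (c). Condition (C1) holds because $S_u\subseteq S_v$ for every lifting. Fix $k$ and a ball $B\subseteq\R^n$, and let $v$ be as in (c). By Lemma~\ref{lem:lifting}, $S_v$ is a cut. So, for almost every tuple in $(\Omega\cap B)^k$ at which the property in (C2) fails for $K$, some segment $[x_i,x_j]$ meets $S_v\setminus K$. By Lemma~\ref{lem:segments}, these tuples have outer measure at most $C(k,B)\,\eps$. As $\eps$ and $B$ are arbitrary, (a) follows.

Finally, assume (b) and (F). By Lemma~\ref{lem:label}, it suffices to solve $R$. For $\{i,j\}\in R$ the balls $V_{\alpha(i)}$ and $V_{\alpha(j)}$ meet. Choose a path that runs in $V_{\alpha(i)}$ from $y_{\alpha(i)}$ to a common point, and then in $V_{\alpha(j)}$ to $y_{\alpha(j)}$. We have $\sigma_i\sim\sigma_j$ if and only if this path has a lifting from $\sigma_i(y_{\alpha(i)})$ to $\sigma_j(y_{\alpha(j)})$. These paths define a continuous map $f$ into $\NN$ from the countable graph with edge set $R$, and solving $R$ amounts to lifting $f$. On a connected graph $\Gamma$, the map $f$ lifts if and only if $f_*\pi_1(\Gamma)$ has a fixed point in the fibre \cite[Proposition~1.33]{Hatcher}. Let $\Gamma$ be a component of our graph. Finitely many loops involve only finitely many edges, so every finitely generated subgroup of $f_*\pi_1(\Gamma)$ has a fixed point. By (F), the whole group has one.
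\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sect:proofmain}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
Let $\lambda$ be the infimum in \eqref{main}. It is finite, by Lemma~\ref{lem:label} applied to $\{A_\alpha\}$ and $R=\emptyset$. By Proposition~\ref{prop:cut}, every cut $K$ satisfies $\HH(K)\geq\lambda$. We will construct a cut with $\HH(K)\leq\lambda$, which proves \eqref{main} and the existence of minimal cuts. The case of equality then follows from Lemma~\ref{lem:lifting}(iii), and (ii) follows from the last statement of Proposition~\ref{prop:cut}.

A minimising sequence of liftings $v_h$ may escape to infinity in $\EE$. We therefore pass to the limit only in the partitions, as in \cite{CT}, and in the relations between their labels.

\step{1}{compactness}
Write $v_h=\sigma_i^h\circ u$ on $E_i^h\subseteq A_{\alpha_h(i)}$, as in Lemma~\ref{lem:lifting}. Discarding null sets and adding empty ones if necessary, we may assume that $i$ runs over all positive integers and that $\mathbb P(E_i^h)$ is non-increasing in $i$. Thus $\mathbb P(E_i^h)\leq1/i$. For a ball $B\subseteq\Omega$ and $l$ large enough (depending only on $B$ and $\mathbb P$), the relative isoperimetric inequality and \eqref{perbound} give
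\begin{equation}\label{tails}
\sum_{i\geq l}|E_i^h\cap B|\leq C_n\sum_{i\geq l}|E_i^h\cap B|^{1/n}P(E_i^h,B)\leq C\,l^{-1/n},
\end{equation}
with $C$ independent of $h$ and $l$. By \eqref{bdry}, the sets
\[
G_i^h:=\{x\in A'_{\alpha_h(i)}\colon v_h(x)=\sigma_i^h(u(x))\}
\]
have uniformly bounded perimeter too. By a diagonal argument, we pass to a subsequence such that:
\begin{itemize}
\item for each $i$, $\alpha_h(i)=\alpha(i)$ for large $h$, and $E_i^h\to E_i$, $G_i^h\to G_i$ in $L^1_\loc(\Omega)$;
\item for each pair $\{i,j\}$, the relation $\sigma_i^h\sim\sigma_j^h$ is true for all large $h$ or false for all large $h$;
\item $\HH\res S_{v_h}$ converges weakly$^*$ in $\Omega$ to a measure $\mu$, with $\mu(\Omega)\leq\lambda$.
\end{itemize}
By \eqref{tails} and the lower semicontinuity of perimeter, $\{E_i\}$ is an admissible partition. Let $R$ be the set of pairs for which the relation is eventually true. Any finite subset of $R$ is solved by the sheets $\sigma_i^h$ with $h$ large. Hence $K_R$ is a cut, by Proposition~\ref{prop:cut}.

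\step{2}{lower semicontinuity}
Since $S_u\subseteq S_{v_h}$, we have $\mu\geq\HH\res S_u$. Passing to the limit in \eqref{bdry} by means of (P2), we obtain the inequality of measures
\[
\HH\res\partial^*G_i\leq\mu+\HH\res\partial^*A'_{\alpha(i)}.
\]
Let $\{i,j\}\notin R$. For large $h$ the sheets $\sigma_i^h$ and $\sigma_j^h$ agree nowhere, so $G_i^h$ contains $E_i^h$ and is disjoint from $E_j^h$. The same holds in the limit, whence $I_{ij}\subseteq\partial^*G_i$. By \eqref{nested}, $I_{ij}\setminus S_u$ does not meet $\partial^*A'_{\alpha(i)}$. Therefore $\HH(I_{ij}\setminus S_u)\leq\mu(I_{ij}\setminus S_u)$. Summing over $\{i,j\}\notin R$ and adding the contribution of $S_u$, we obtain $\HH(K_R)\leq\mu(\Omega)\leq\lambda$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
We insert a sequence of dipoles, in the manner of \cite{BCL}. Let $\{g_1,g_2,\ldots\}$ be a subgroup of $\pi_1(\NN,y)$ that violates (F), and let $\gamma_i\colon[-1,1]\to\NN$ be a Lipschitz loop in the class $g_i$. Write $x=(x',x_n)$, let $Q:=\{|x'|+|x_n|<1\}$, and define
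\[
w_i(x):=\gamma_i\left(\frac{x_n}{1-|x'|}\right)\quad\text{in }Q,\qquad w_i:=y\quad\text{outside }Q.
\]
This map is locally Lipschitz away from the $(n-2)$-sphere $\{|x'|=1,\ x_n=0\}$, and $|\nabla w_i|$ is bounded by a constant over the distance to that sphere. Thus $w_i\in W^{1,p}$ for all $p<2$.

Fix a ball $B\subseteq\Omega$. Choose balls $B_{2r_i}(c_i)\Subset B$ with disjoint closures, whose centres converge to a point of $\partial B$. Let $u(x):=w_i((x-c_i)/r_i)$ in $Q_i:=c_i+r_iQ$, and $u:=y$ elsewhere. We take $r_i\leq2^{-i}$ so small that the norm of $\nabla u$ in $L^{2-1/i}(Q_i)$ is at most $2^{-i}$. Then $u\in W^{1,p}(\Omega,\NN)$ for all $p<2$.

Given $k$, let $z\in\Pi^{-1}(y)$ be fixed by $g_1,\ldots,g_k$. Define a lifting $v$ by setting $v:=z$ outside the sets $Q_i$ and replacing each $\gamma_i$ with its lifting that starts at $z$. Then $S_v\subseteq\bigcup_{i>k}\partial Q_i$ mod $\HH$. Letting $k\to+\infty$, we see that $\LL(u)=0$.

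Suppose that a lifting $v$ satisfies $\HH(S_v)=0$. By Lemma~\ref{lem:lifting}, $\tv$ is continuous on almost every segment in $\Omega$. Hence $v$ is equal to a constant $z\in\Pi^{-1}(y)$ on the connected open set $B\setminus\bigcup_i\overline{Q_i}$. Along the segments close to $[c_i-\frac32r_ie_n,\,c_i+\frac32r_ie_n]$, the map $u$ describes a loop in the class $g_i$. So every $g_i$ fixes $z$, which is a contradiction.
\end{proof}

\begin{remark}
Closed sets would not suffice in \eqref{L}, even for double coverings. In the construction above, let every $g_i$ exchange the two sheets, and let the balls accumulate at every point of a nowhere dense compact set of positive Lebesgue measure. Every cut meets all the balls, so every closed cut has infinite $\HH$-measure.
\end{remark}

\section{Minimal cuts for maps with a closed singular set}\label{sect:closed}

Throughout this section we assume \eqref{H}.

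\subsection{Preliminary results and notation}\label{sect:branches}

\paragraph{The covering induced by $u$.}
Let $\widehat\NN$ be the universal covering of $\NN$. By a theorem of Bethuel and Chiron \cite{BC}, on each ball $B\Subset D$ the map $u$ has a lifting $\widehat u\in W^{1,2}(B,\widehat\NN)$. In particular, $\HH(S_{\widehat u})=0$. Consider the continuous maps $\psi\colon\widehat\NN\to\EE$ that commute with the projections onto $\NN$. Their values at any point of $\widehat\NN$ list the corresponding fibre of $\Pi$ without repetition. We call the liftings $\psi\circ\widehat u$ the \emph{branches} over $B$.

A lifting $v$ on an open subset of $B$ partitions that subset into the sets $E_\psi:=\{v=\psi\circ\widehat u\}$. The maps $\psi$ send a small ball of $\widehat\NN$ to pairwise disjoint open sets. Hence, for $x\notin S_{\widehat u}$,
\begin{equation}\label{branch}
x\notin S_v\quad\Longleftrightarrow\quad\text{some $E_\psi$ has density $1$ at $x$.}
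\end{equation}
If $\HH(S_v)=0$, then each $E_\psi$ has zero perimeter, so $v$ locally coincides with a branch. It follows that the germs of branches form a covering space $\tD\to D$. Its continuous sections over an open set are the liftings $v$ of $u$ on that set such that $\HH(S_v)=0$. If $\Pi$ is normal, its deck transformations act transitively on the branches.

\begin{lemma}\label{lem:spanning}
A relatively closed set $K\subseteq D$ is a cut if and only if it is spanning.
\end{lemma}
\begin{proof}
Cover $D$ by countably many balls as above. Almost every segment in $\Omega$ misses $\Sigma$ and the corresponding sets $S_{\widehat u}$ and, by Lemma~\ref{lem:lifting}(iii), the approximate limits of all the branches are continuous along it. On such a segment, evaluating germs identifies the liftings of the segment to $\tD$ with the continuous liftings of $\tu$. So (C2) says that, for a.e.\ $(x_1,\ldots,x_k)$, the abstract graph formed by the segments $[x_i,x_j]\subseteq D\setminus K$ lifts to $\tD$. This holds if $K$ is spanning.

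Conversely, let $K$ be a cut. Since $D\setminus K$ is open, any map of a finite graph into it is homotopic, after subdivision, to a map into $D\setminus K$ that is affine on the edges. Its vertices can be moved independently in small balls, so they can be put in a position where (C2) applies. The existence of a lifting is invariant under homotopy, so $K$ is spanning.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $K$ be spanning, let $B\Subset D$ be an open ball, and let $K'\subseteq D$ be a relatively closed set that contains $K\setminus B$. Suppose that any two points of $\partial B$ that can be joined in $\overline B\setminus K'$ can also be joined in $\overline B\setminus K$. Then $K'$ is spanning.
\end{lemma}
\begin{proof}
Let $f$ map a finite connected graph into $D\setminus K'$. We may assume that $f$ is piecewise affine and, after subdivision, that $f^{-1}(\overline B)$ is a subgraph. If the image of $f$ lies in $B$, then $f$ lifts. Otherwise, each component of $f^{-1}(\overline B)$ has vertices mapped to $\partial B$, and their images lie in a single component $U$ of $\overline B\setminus K$. Keeping these vertices fixed, we redefine $f$ on that component of $f^{-1}(\overline B)$ so that it takes values in $U$. The new map avoids $K$, so it lifts. It is homotopic to $f$ in $D$ because $\overline B$ is convex, so $f$ lifts too.
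\end{proof}

\subsection{Proof of Theorem~\ref{th:closed}}

\begin{proof}[Proof of \textup{(i)}]
We prove a lower density bound, following the scheme of De Giorgi, Carriero and Leaci \cite{DCL}. Let $K$ be a minimal cut. By Proposition~\ref{prop:cut}, there are liftings $v_h$ such that $\eps_h:=\HH(S_{v_h}\setminus K)\to0$. For $B_r=B_r(x)\Subset D$, set $m(r):=\HH(K\cap B_r)$. We claim that, for suitable constants $c_n,C_n>0$,
\begin{equation}\label{decay}
m(s)\leq\frac{C_n\,m(r)^{n/(n-1)}}{r-s}\qquad\text{if }0<s<r\text{ and }m(r)<c_nr^{n-1}.
\end{equation}

Let $\{E_\psi\}$ be the partition of $B_r$ determined by $v_h$. By \eqref{branch} and \eqref{sumper}, its total perimeter in $B_r$ is at most $2(m(r)+\eps_h)$. By the relative isoperimetric inequality, the sets with $|E_\psi|\leq|B_r|/2$ have total measure at most $C_n(m(r)+\eps_h)^{n/(n-1)}$. This is less than $|B_r|$ if $c_n$ is small and $h$ is large. So exactly one set $E_\psi$ fills more than half of $B_r$, and its complement obeys this bound. By Fubini's theorem, there is $\rho\in(s,r)$ such that the set $Y$ of points of $\partial B_\rho$ at which $E_\psi$ does not have density $1$ satisfies $\HH(Y)\leq|B_r\setminus E_\psi|/(r-s)$.

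Let $w:=\psi\circ\widehat u$ in $B_\rho$ and $w:=v_h$ elsewhere. By \eqref{branch}, $S_w\subseteq(S_{v_h}\setminus\overline{B_\rho})\cup Y$ mod $\HH$. Theorem~\ref{th:main} gives
\[
\HH(K)\leq\HH(S_w)\leq\HH(K)-m(s)+\eps_h+\frac{C_n(m(r)+\eps_h)^{n/(n-1)}}{r-s},
\]
and \eqref{decay} follows as $h\to+\infty$.

Now let $m_l:=r^{1-n}m\big((1+2^{-l})r/2\big)$. If $m_0$ is less than a small constant $\eta_n>0$, then \eqref{decay} gives $m_{l+1}\leq C_n2^{l+2}m_l^{n/(n-1)}$. By induction $m_l\leq2^{-(n-1)l}m_0$, so that $m(r/2)=0$. Consequently $m(r)\geq\eta_nr^{n-1}$ whenever $x$ belongs to the relatively closed set $K^*:=D\cap\operatorname{spt}(\HH\res K)$. By (P1), $K^*=K$ mod $\HH$. Thus $K^*$ is a minimal cut, and (i) follows from Lemma~\ref{lem:spanning}.
\end{proof}

From now on we replace every minimal cut $K$ with $K^*$. It is then a spanning set of least measure, and every non-empty relatively open subset of $K$ has positive measure.

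\begin{proof}[Proof of \textup{(ii)}]
It suffices to find a continuous section of $\tD$ over each component $U$ of $D\setminus K$. Together, these sections define a lifting with $S_v\subseteq K$ mod $\HH^2$, and equality holds by minimality.

\step{1}{local structure}
Let $\varphi\colon\R^3\to\R^3$ be a Lipschitz map and $W:=\{\varphi\neq\mathrm{id}\}$. Suppose that $W\cup\varphi(W)\Subset B$ for a ball $B\Subset D$. Let $x,y\in\partial B$ lie in different components of $\overline B\setminus K$, and let $O$ be the intersection of $B$ with the component of $x$. Since $\partial O\subseteq K\cup\partial B$, the Brouwer degree $\deg(\varphi,O,\cdot)$ is locally constant in $B\setminus\varphi(K)$. It equals $1$ near $x$ and $0$ near $y$, so $x$ and $y$ cannot be joined in $\overline B\setminus\varphi(K)$. By Lemma~\ref{lem:replace}, $\varphi(K)$ is spanning, and hence $\HH^2(K\cap W)\leq\HH^2(\varphi(K\cap W))$.

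Thus $K$ is locally minimal in the sense of Almgren. By Taylor's theorem \cite{Taylor}, near each of its points $K$ is the image under a diffeomorphism of a plane, of three half-planes with a common edge, or of the cone over the edges of a tetrahedron. In particular, every point of $D$ has arbitrarily small open neighbourhoods $Q$ such that $Q\setminus K$ has at most four components.

\step{2}{finite generation}
Let $D_1\subseteq D$ be a compact set that contains $D_0$ in its interior. Cover $D_1$ by finitely many neighbourhoods $Q_j$ as in Step~1. We take them so small that $Q_i\cup Q_j$ lies in a ball contained in $D$ whenever $Q_i\cap Q_j\neq\emptyset$, and that each $Q_j$ is contained in $D_1$ or disjoint from $D_0$. Choose a point in each component of each $Q_j\setminus K$, and let $X$ be the finite set so obtained.

For $x\in U\setminus D_0$, let $H_x\subseteq\pi_1(D,x)$ be the group of classes of loops in $U\setminus D_0$. It is a subgroup of a quotient of a finitely generated Abelian group, so it is finitely generated. If $U\cap X=\emptyset$, then $U$ misses $D_1$, and $H_x$ is the whole image of $\pi_1(U,x)$ in $\pi_1(D,x)$.

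If $U\cap X\neq\emptyset$, take a loop in $U$ based at a point of $X$. Divide it into arcs, each contained in some $Q_j$ or in $D\setminus D_1$. In each arc of the first kind, insert a detour to $X$ and back within $Q_j\setminus K$. The loop becomes a product of paths in $U$ between points of $X$, each of which lies in a ball contained in $D$ or in $U\setminus D_0$. For given endpoints $x,x'$, the former paths are all homotopic in $D$ to $[x,x']$, and the latter differ from one another by elements of $H_x$. So the loop is homotopic in $D$ to a product of paths in $U$, and of their inverses, taken from a fixed finite family.

In both cases, the image of $\pi_1(U)$ in $\pi_1(D)$ is finitely generated. As $K$ is spanning, this image has a fixed point in the fibre of $\tD$, which gives the required section.
\end{proof}

\begin{remark}\label{rk:Brakke}
Let $\Sigma\subseteq\R^3$ be a smooth link and $D:=\R^3\setminus\Sigma$. Every connected covering of $D$ is of the form $\tD$. Indeed, let $M$ be the complement in $\Sph^3$ of an open tubular neighbourhood of $\Sigma$, and let $\NN$ be the double of $M$. Let $u\colon D\to M\subseteq\NN$ be the radial retraction, modified so as to be constant near infinity. Then \eqref{H} holds, $u$ induces an isomorphism of $\pi_1(D)$ onto $\pi_1(M)$, and $\NN$ retracts onto $M$, so the given covering is the pull-back of a covering of $\NN$.

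Liftings $v$ correspond to fundamental domains of $\tD$, that is, to measurable sets that meet almost every fibre exactly once. By \eqref{branch}, (P2) and (P3), the perimeter of such a set is $2\HH^2(S_v)$. Hence every connected covering of $D$, finite or not and normal or not, has a fundamental domain of least perimeter.
\end{remark}

\subsection{Proof of Theorem~\ref{th:plane}}

We use three classical facts about the plane.
\begin{enumerate}[(T1)]
\item Among the compact connected sets that contain a given finite set, there is one of least length. Each minimiser is a finite tree of segments, contained in the convex hull of the given points. Away from these points, its segments end only at triple junctions with angles of $120^\circ$ \cite{GP,PS}.
\item Let $B$ be a disc, $Y\subseteq\overline B$ a compact set and $x,y\in\partial B\setminus Y$ distinct points. Then $Y$ separates $x$ from $y$ in $\overline B$ if and only if some component of $Y$ meets both arcs of $\partial B\setminus\{x,y\}$ (a standard consequence of the separation theorems in \cite[Chapter~V]{Newman}).
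\item Collapsing finitely many disjoint, non-separating proper subcontinua of $\Sph^2$ to points yields a sphere \cite{Moore}.
\end{enumerate}
Since $D$ is connected, (T3) applies to the terminals, once we add the point at infinity to the unbounded one. We denote the resulting sphere by $D^*$; it consists of $D$ and $N$ further points. Let $K=K^*$ be a minimal cut.

\begin{proof}[Proof of \textup{(i)}]
\step{1}{local structure}
Since $K$ has finite length, each of its points is the centre of a disc $B\Subset D$ such that $K\cap\partial B$ is finite. Let $K_1,\ldots,K_q$ be the components of $K\cap\overline B$ that meet $\partial B$. Let $Y_l\subseteq\overline B$ be a shortest compact connected set containing $K_l\cap\partial B$. By (T2) and Lemma~\ref{lem:replace}, the set $(K\setminus B)\cup\bigcup_lY_l$ is spanning. Therefore
\[
\HH^1(K\cap\overline B)\leq\sum_l\HH^1(Y_l)\leq\sum_l\HH^1(K_l)\leq\HH^1(K\cap\overline B).
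\]
So each $K_l$ is itself a minimiser in (T1). Moreover, the relatively open set $(K\cap B)\setminus\bigcup_lK_l$ has zero length, so it is empty. Thus $K$ is a locally finite graph in $D$ with straight edges. Each end of an edge lies on a terminal or at a triple junction with angles of $120^\circ$.

\step{2}{faces}
By a \emph{subgraph} we mean a set $\Gamma\subseteq D^*$ that is homeomorphic to a finite graph and consists of all the terminals and of some closed edges of $K$, possibly infinitely many. Its \emph{faces} are the components of $D^*\setminus\Gamma$. We claim that, if $\Gamma$ has at least two faces, then none of them is simply connected.

Let $V$ be a face. Join it to another face by a path that avoids the countably many junctions and terminals, and consider the last point of this path in $\overline V$. It is the centre of a small open disc $Q\Subset D$ such that
\begin{equation}\label{disc}
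Q\cap K=Q\cap\Gamma\text{ is a diameter},\qquad Q^+\subseteq V,\qquad Q^-\cap V=\emptyset,
\end{equation}
where $Q^\pm$ are the two open half-discs. Suppose that $V$ is simply connected, and let $K':=K\setminus(V\cup Q)$. Then $D\setminus K'$ is the union of the open set $U:=D\setminus(K\cup V)$ and of the simply connected open set $V\cup Q$. Their intersection is $Q^-$. By van Kampen's theorem, the fundamental group of each component of $D\setminus K'$ is generated by loops in a single component of $U\subseteq D\setminus K$. So $K'$ is spanning. It is shorter than $K$, and this contradiction proves the claim.

The Euler characteristic of a face is $1$ if the face is simply connected, and at most $0$ otherwise. By the claim, $\sum_V\chi(V)\leq1$. Euler's formula $\chi(\Gamma)+\sum_V\chi(V)=2$ then gives
\begin{equation}\label{euler}
\chi(\Gamma)\geq1\qquad\text{for every subgraph }\Gamma.
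\end{equation}

\step{3}{counting}
Any finite set of edges is contained in a subgraph that has no endpoint in $D$. Indeed, start with those edges and the terminals. If there is an endpoint in $D$, it is a junction of $K$. From it we follow unused edges, until we reach a terminal or a point that has already been included. If this never happens, we trace an injective path of finite length through infinitely many junctions. This path converges, and its limit lies on a terminal because $K$ is locally finite in $D$. Either way, adding the path removes an endpoint in $D$ and creates none.

In a subgraph $\Gamma$ with no endpoint in $D$, let $s$ be the number of triple points in $D$, and let $t$ be the sum of the degrees of the terminals. Then $\chi(\Gamma)=N+s-(3s+t)/2$, so \eqref{euler} gives
\[
s+t\leq2N-2.
\]
As the initial edges were arbitrary, $K$ has only finitely many junctions and edges. We may thus take $\Gamma$ to be the whole graph, and we find that $K$ is a network with $(3s+t)/2\leq3N-3$ edges.

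The components of $D\setminus K$ are the faces of a finite graph, so their fundamental groups are finitely generated. Since $K$ is spanning, $\tD$ has a section over each of them. This gives a lifting $v$ with $S_v\subseteq K$ mod $\HH^1$, and equality holds by minimality.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose that the graph of $K$ has a cycle. Then it has at least two faces, and we can choose $V$ and $Q$ as in \eqref{disc}. On $V$, compose $v$ with a deck transformation, so that the same branch is used on $Q^+$ and on $Q^-$. The new lifting $w$ satisfies $S_w\subseteq K\setminus Q$ mod $\HH^1$, which contradicts Theorem~\ref{th:main}. So $K$ is a forest. Its leaves are terminals, so it has $s\leq N-2$ junctions and at most $N+s-1\leq2N-3$ edges.

The complement in $D^*$ of any forest is a sphere with one hole for each tree. Its fundamental group is generated by conjugates of the loops around the trees. Since $\Pi$ is normal, the forest is spanning if and only if all these loops have trivial monodromy. The formula for $\LL(u)$ follows.
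\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Since $S_v=K$ mod $\HH^1$, the lifting $v$ changes branch across every edge. With only two branches this is impossible around a triple junction, so there are no junctions. For the same reason, a terminal has odd degree if and only if the monodromy around it is non-trivial. We call such a terminal \emph{odd}.

The rest is the usual passage from parity constraints to matchings \cite{EJ}. By repeatedly removing a path between two leaves, we split the forest into edge-disjoint paths that pair up the odd terminals. A path from $T$ to $T'$ has length at least $d(T,T')$. This proves the inequality $\geq$ in \eqref{matching}.

Conversely, take an optimal pairing and optimal chains. Join consecutive terminals of each chain by a shortest segment, and let $Y$ be the union of these segments. The monodromy along a loop in $D$ is the sum modulo two of its winding numbers about the odd terminals, the winding number about the unbounded terminal being zero. A loop in $D\setminus Y$ has the same winding number about any two paired terminals, so its monodromy is trivial. Hence $Y\cap D$ is spanning, which proves the opposite inequality. The argument also shows that the minimal cuts are exactly the sets $Y\cap D$ obtained in this way, mod $\HH^1$.
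\end{proof}

\begin{remark}\label{rk:CDS}
Let $\Pi$ be a double covering, let $\Omega$ be simply connected, and let $a_1,\ldots,a_p$ be the odd (that is, non-orientable) singular points. A connection in the sense of \cite{CDS} is a finite family of segments in $\overline\Omega$ that join the points $a_i$ to each other or to $\partial\Omega$, in which each $a_i$ is an endpoint an odd number of times. The winding number argument above shows that its union is a cut. Conversely, by the triangle inequality, an optimal chain is straight at each singular point that it crosses. So the closure of a minimal network is the union of a connection of the same length. Thus $\LL(u)$ is the quantity $\LL(a_1,\ldots,a_p)$ of \cite{CDS}, and the minimal cuts are the unions of minimal connections.
\end{remark}

\begin{remark}\label{rk:cycle}
Let $\Pi$ be a three-sheeted covering whose monodromy group is the full symmetric group. Let $\Omega$ consist of two unit discs joined by a corridor of width $\eps<1$. Take $u$ constant in the corridor and homogeneous of degree zero in each disc, with monodromies $(1\ 2)$ and $(2\ 3)$ around the centres. Each of these permutations has a fixed point, so a cross-section of the corridor is spanning. They have no common fixed point, so the empty set is not. Hence $0<\LL(u)\leq\eps$. A non-empty forest whose leaves are terminals has length at least $1$, so no minimal cut is a forest.
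\end{remark}

\end{document}
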